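\documentclass{amsart}

\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thm}[de]{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}

\newcommand{\dfn}[1]{\textbf{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}

\title{Loop spaces and the homotopy groups of diffeological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A diffeological space $X$ has smooth homotopy groups, defined by iterating the smooth loop space,
and a smooth singular simplicial set $S^D(X)$.
Christensen and Wu proved that the homotopy groups of $S^D(X)$ are the smooth homotopy groups of $X$
when $S^D(X)$ is a Kan complex, and later authors removed this hypothesis by much longer arguments.
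We give a short proof which applies to every $X$.
We show that $S^D$ commutes with loop spaces up to weak equivalence,
using little more of the smooth structure than the concatenation and reparametrization of paths.
In the original case we also give an independent argument from the definitions,
in which the isomorphism is induced by one polynomial map.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Diffeological spaces include manifolds, their mapping spaces and their quotients,
and there are two natural ways to assign homotopy groups to them.
One can form the smooth loop space $\Omega X$ of a pointed diffeological space $(X,x)$,
and let $\pi_n^D(X,x)$ be the set of smooth path components of $\Omega^n X$.
Or one can take the homotopy groups of the simplicial set $S^D(X)$ of smooth maps
from the affine simplices $\A^n$ to $X$.
Christensen and Wu~\cite[Theorem~4.11]{CW} proved that the two are naturally isomorphic
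when $X$ is fibrant, meaning that $S^D(X)$ is a Kan complex.
Their proof passes from cubes to simplices through three homotopy equivalences of pairs,
and then follows the group law through these equivalences with the help of a folded $(n+1)$-simplex.

They conjectured that fibrancy is unnecessary, and this is now known.
Kihara~\cite[Corollary~1.2]{K2} proved it by comparing $S^D(X)$, using homology and coverings,
with the singular complex defined by the special diffeologies on simplices that he constructed in~\cite{K1}.
Berwick-Evans, Boavida de Brito and Pavlov~\cite[Proposition~2.18]{BBP} deduced it from
their representability theorem for $\infty$-sheaves.
That theorem extends one which Madsen and Weiss~\cite[Appendix~A]{MW} proved for sheaves of sets
using smooth triangulations and simplicial approximation,
and it was generalized in turn by Clough~\cite{C}.

Our approach is to follow the recursive definition of $\pi_n^D$.
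We prove that the natural map
\[
  |S^D(\Omega X)| \longrightarrow \Omega |S^D(X)|
\]
is a weak homotopy equivalence for every $X$ (Proposition~\ref{pr:loop}).
Iterating this gives the theorem of Christensen and Wu together with their conjecture (Theorem~\ref{th:main}).
The apparent obstacle is that $S^D$ need not take the endpoint map $PX \to X$ of the smooth path space
to a Kan fibration~\cite[Section~4.3]{CW}.
However, a path which ends in a given smooth simplex can be prolonged along a straight line
to any other point of that simplex, and this turns out to be enough (Lemma~\ref{le:horn}).
The proof makes no comparison between cubes and simplices,
uses no triangulations or auxiliary diffeologies,
and checks the group law only for $\pi_1$.
Its other inputs are textbook facts about simplicial sets and topological spaces.

The contribution here is the proof rather than the statements, and several of its ingredients are classical.
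Prolonging paths is the usual way to lift homotopies to a path space,
and lifts which are correct only up to a fiberwise homotopy go back to Dold~\cite{D}.
The passage from horns to homotopy fibers is the standard argument behind Quillen's Theorem~B;
see~\cite[Lemma~IV.5.7]{GJ} and, in the language of sharp maps,~\cite[Theorem~4.1]{R}.
We include that argument in full.
The closest earlier work in the smooth setting is~\cite{BBP},
which also works with maps that are fibrations only in a weak sense,
but does so through a general theory of weak Kan fibrations of simplicial spaces.

\medskip

The paper is arranged as follows.

Section~\ref{se:background} recalls the definitions and lists the standard facts that we use.

Section~\ref{se:loops} contains the proof.

Section~\ref{se:fibrant}, which is independent of Section~\ref{se:loops},
is for the reader who wants only the fibrant case and no model category theory.
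There we show that a single polynomial map $\R^n \to \A^n$ induces the isomorphism
(Proposition~\ref{pr:fibrant}).

\medskip

Throughout, topological spaces and their limits are taken in the compactly generated category.

\section{Background on diffeological spaces and simplicial sets}\label{se:background}

This section fixes notation.
We refer to~\cite{I} for diffeological spaces and to~\cite{GJ,M} for simplicial sets.

\subsection{Smooth homotopy groups}

A \dfn{diffeological space} is a set $X$ with a collection of maps from open subsets of Euclidean spaces to $X$,
called \dfn{plots}.
Constant maps are plots, plots are closed under precomposition with smooth maps,
and being a plot is a local condition.
A map is \dfn{smooth} if it carries plots to plots.
A set of smooth maps $Y \to X$ is given the diffeology in which a family indexed by $U$ is a plot
when the associated map $U \times Y \to X$ is smooth.

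A \dfn{path} in $X$ is a smooth map $\gamma : \R \to X$, regarded as going from $\gamma(0)$ to $\gamma(1)$.
Fix a smooth function $\phi : \R \to [0,1]$ which is $0$ for $t \leq 1/3$ and $1$ for $t \geq 2/3$.
When $\gamma(1) = \delta(0)$, the \dfn{concatenation} of $\gamma$ and $\delta$ is
\[
  (\gamma * \delta)(t) = \begin{cases}
     \gamma(\phi(2t)),   & t < 2/3, \\
     \delta(\phi(2t-1)), & t > 1/3.
  \end{cases}
\]
The two formulas agree on the overlap, so the concatenation of smooth families of paths is a smooth family.
We write $\pi_0^D(X)$ for the set of path components of $X$.

\begin{de}
Let $(X,x)$ be a pointed diffeological space.
The \dfn{path space} $PX$ consists of the paths with $\gamma(0) = x$,
and the \dfn{loop space} $\Omega X$ is the fiber over $x$ of the map $\ev_1 : PX \to X$, $\gamma \mapsto \gamma(1)$.
Both are pointed by the constant path.
The \dfn{smooth homotopy groups} are $\pi_n^D(X,x) = \pi_0^D(\Omega^n X)$.
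For $n \geq 1$, the product is given by concatenating loops in $\Omega^{n-1} X$.
\end{de}

For any loop $\gamma$, the affine homotopy from $\id_\R$ to $\phi$ shows that $[\gamma] = [\gamma \circ \phi]$.
In particular, the class of a loop depends only on its restriction to $[0,1]$.

\subsection{The smooth singular simplicial set}

The spaces $\A^n = \{ (a_0,\ldots,a_n) \in \R^{n+1} \mid \sum a_i = 1 \}$ form a cosimplicial manifold.
Thus an $m$-simplex of $\Delta^k$ can be regarded as an affine map $\A^m \to \A^k$.
We identify $\A^1$ with $\R$ using the coordinate $a_1$.

\begin{de}[\cite{CW}]
The \dfn{smooth singular simplicial set} $S^D(X)$ has as its $n$-simplices the smooth maps $\A^n \to X$.
The space $X$ is \dfn{fibrant} if $S^D(X)$ is a Kan complex.
\end{de}

The vertices and edges of $S^D(X)$ are the points and paths of $X$, so $\pi_0 |S^D(X)| = \pi_0^D(X)$.
As in~\cite{CW}, a smooth homotopy $F : Y \times \R \to X$ gives a simplicial homotopy
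\begin{equation}\label{eq:homotopy}
  S^D(Y) \times \Delta^1 \longrightarrow S^D(X), \qquad (y,\tau) \longmapsto F \circ (y,\tau),
\end{equation}
where $y : \A^m \to Y$ and $\tau : \A^m \to \A^1 = \R$.
It is clear from the formula that fiberwise homotopies give fiberwise homotopies,
and relative homotopies give relative homotopies.

A map of simplicial sets is a \dfn{weak equivalence} if its geometric realization is a homotopy equivalence.
We use the following standard facts, for which see~\cite[Chapter~I]{GJ} and~\cite[Section~13.1]{H}.
\begin{enumerate}
\item[(S1)] Geometric realization preserves finite limits and takes Kan fibrations to Serre fibrations.
\item[(S2)] The pullback of a weak homotopy equivalence along a Serre fibration is a weak homotopy equivalence.
\item[(S3)] Injective weak equivalences are closed under coproducts, pushouts and countable composites.
\item[(S4)] Every simplicial map factors as a countable composite of pushouts of coproducts of horn inclusions,
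followed by a Kan fibration.
\item[(S5)] The simplicial homotopy groups $\pi_n^s(K,x)$ of a Kan complex are naturally isomorphic to $\pi_n(|K|,x)$.
\end{enumerate}

\section{Smooth loop spaces and smooth homotopy groups}\label{se:loops}

In this section, $(X,x)$ is an arbitrary pointed diffeological space.
We first study the path space over a single smooth simplex,
then deduce that $S^D$ commutes with loop spaces, and finally compare the homotopy groups.

Write $B = S^D(X)$ and $E = S^D(PX)$, and let $E \to B$ be induced by $\ev_1$.
For a simplicial set $K$ over $B$, put $E_K = K \times_B E$.
The fiber $E_x$ is $S^D(\Omega X)$.

\begin{lem}\label{le:horn}
For every simplex $\sigma : \Delta^k \to B$ and every horn $\Lambda \subset \Delta^k$,
the inclusion $E_\Lambda \to E_{\Delta^k}$ is a weak equivalence.
\end{lem}

\begin{proof}
Let $v$ be a vertex of $\Lambda$, and let $K$ be either $\Lambda$ or $\Delta^k$.
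It suffices to show in both cases that the inclusion $i : E_v \to E_K$ is a weak equivalence.

Regard $\sigma$ as a smooth map $\A^k \to X$.
An $m$-simplex of $E_K$ is a pair $(\alpha,\gamma)$, where $\alpha : \A^m \to \A^k$ is an $m$-simplex of $K$
and $(\gamma_a)_{a \in \A^m}$ is a smooth family of paths from $x$ to $\sigma(\alpha(a))$.
Prolong these paths along straight lines to define
\[
  T : E_K \times K \longrightarrow E_K, \qquad
  T((\alpha,\gamma),\beta) = \bigl(\beta,\, (\gamma_a * \ell_a)_a\bigr), \qquad
  \ell_a(t) = \sigma\bigl((1-t)\alpha(a) + t\beta(a)\bigr).
\]
This map is simplicial, because the simplicial operators act only on the variable $a$.

Let $q : E_K \to K$ be the projection, and put $N = T \circ (\id, q)$.
When $\beta = \alpha$ the paths $\ell_a$ are constant,
so $N$ just replaces $\gamma_a(t)$ by $\gamma_a(\phi(2t))$.
The reparametrizations $t \mapsto (1-u)t + u\phi(2t)$, for $u \in \R$, fix $0$ and $1$,
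so they define a smooth homotopy of $PX$ over $X$.
By~\eqref{eq:homotopy}, $N$ is homotopic to the identity over $K$.

Now let $r = T(-,v) : E_K \to E_v$.
Then $ri$ is the restriction of $N$ to $E_v$, and so is homotopic to the identity.
Since $|K|$ is contractible, $|q|$ is homotopic to the constant map at $v$, and therefore
\[
  |ir| = |T| \circ (\id, v) \simeq |T| \circ (\id, |q|) = |N| \simeq \id . \qedhere
\]
\end{proof}

Write $P|B| \to |B|$ for the topological path fibration, with fiber $\Omega|B|$.
Evaluation $PX \times \R \to X$ is a smooth homotopy from the constant map to $\ev_1$.
By~\eqref{eq:homotopy} it gives a homotopy $|E| \times [0,1] \to |B|$,
whose adjoint is a natural pointed map $\Theta : |E| \to P|B|$ over $|B|$.
On the fibers over $x$, this restricts to a map
\[
  \theta : |S^D(\Omega X)| \longrightarrow \Omega|S^D(X)| ,
\]
which sends a vertex $\gamma \in \Omega X$ to the loop that runs along the edge $\gamma$.

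\begin{prop}\label{pr:loop}
The map $\theta$ is a weak homotopy equivalence.
\end{prop}

\begin{proof}
Factor the basepoint as $\Delta^0 \to U \to B$ using (S4).
The functor $K \mapsto E_K$ preserves colimits, since pulling back preserves colimits of sets.
So $E_x \to E_U$ is a countable composite of pushouts of coproducts of the inclusions in Lemma~\ref{le:horn}.
By (S3), both $E_x \to E_U$ and $\Delta^0 \to U$ are weak equivalences.

Using (S1) to identify $|E_U|$ with $|U| \times_{|B|} |E|$, consider the commutative square
\[
\xymatrix{
  |E_x| \ar[r] \ar[d]_{\theta} & |U| \times_{|B|} |E| \ar[d]^{\id \times \Theta} \\
  \Omega|B| \ar[r]             & |U| \times_{|B|} P|B| .
}
\]
We have just seen that the top map is a weak homotopy equivalence.
So is $\Theta$, because its source and target are contractible:
the reparametrizations $t \mapsto ut$ contract $PX$ smoothly.
Both projections from the lower right corner are Serre fibrations,
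being pullbacks of $|U| \to |B|$ and $P|B| \to |B|$.
The right map is the pullback of $\Theta$ along one of them,
and the bottom map is the pullback of $|\Delta^0| \to |U|$ along the other.
By (S2) these two maps are weak homotopy equivalences, and hence so is $\theta$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{th:main}
For every pointed diffeological space $(X,x)$ and every $n \geq 0$, there is a natural bijection
$\pi_n^D(X,x) \cong \pi_n(|S^D(X)|,x)$, which is a group isomorphism for $n \geq 1$.
In particular, if $X$ is fibrant, then $\pi_n^D(X,x)$ is naturally isomorphic to $\pi_n^s(S^D(X),x)$.
\end{thm}

\begin{proof}
Applying Proposition~\ref{pr:loop} to $\Omega^{n-1} X, \ldots, \Omega X, X$ gives natural bijections
\[
  \pi_n^D(X,x) = \pi_0 |S^D(\Omega^n X)| \cong \pi_1 |S^D(\Omega^{n-1} X)| \cong \cdots \cong \pi_n |S^D(X)| .
\]
All but the first are induced by $\theta$ on homotopy groups of positive degree, and so are homomorphisms.
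The first sends a loop in $Y = \Omega^{n-1} X$ to the corresponding edge of $S^D(Y)$.
Given loops $\gamma$ and $\delta$ in $Y$, consider the $2$-simplex
\[
  h(a_0,a_1,a_2) = (\gamma * \delta)(a_1/2 + a_2).
\]
Its face $d_1 h$ is $\gamma * \delta$.
Its faces $d_2 h$ and $d_0 h$ agree on $[0,1]$ with $\gamma \circ \phi$ and $\delta \circ \phi$,
and so represent $[\gamma]$ and $[\delta]$.
Since $[d_1 h] = [d_2 h][d_0 h]$ in $\pi_1|S^D(Y)|$, the first bijection is a homomorphism as well.
The last statement follows from (S5).
\end{proof}

\begin{cor}
For a smooth map $f$, the map $S^D(f)$ is a weak equivalence if and only if
$f$ induces a bijection on $\pi_0^D$ and isomorphisms on $\pi_n^D$ for all $n \geq 1$ and all basepoints. \qed
\end{cor}

\begin{rem}
Fibrancy plays no role because we never have to fill a horn in $S^D(X)$.
Each horn used to build $U$ comes with a filler $\sigma$ in $B$,
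and it is this filler that supplies the straight lines in Lemma~\ref{le:horn}.
\end{rem}

\section{Fibrant diffeological spaces}\label{se:fibrant}

In this section, we prove the fibrant case directly from the definitions,
without Section~\ref{se:loops} or (S1)--(S5).
Cut-off functions and affine homotopies are used as in~\cite[Theorem~3.2]{CW}.
The saving comes from the classical collapse of the cube onto the simplex,
familiar from cubical singular homology~\cite{S}.
It goes from cubes to simplices in one step, and it respects the group law.

Let $X$ be fibrant. The case $n = 0$ is clear, so let $n \geq 1$.
Write $Z$ for the diffeological space of smooth maps $\A^n \to X$ all of whose faces are constant at $x$.
Recall from~\cite[Chapter~I]{M} that $\pi_n^s(S^D(X),x)$ is $Z$ modulo simplicial homotopy relative to the boundary,
and that $[f'] = [f]$ exactly when some $(n+1)$-simplex has faces $(x,\ldots,x,f',f)$.
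The product $[f][g]$ is $[w]$, for any $(n+1)$-simplex with faces $(x,\ldots,x,g,w,f)$.
(The opposite order is also in use; inversion is a natural isomorphism between the two groups.)

We identify $\Omega^n X$ with the space of smooth maps $\R^n \to X$ which take the value $x$ whenever some $t_i$ is $0$ or $1$,
with concatenation in the variable $t_n$.
On $\A^n$ we use the coordinates $s_i = a_i + \cdots + a_n$ for $1 \leq i \leq n$, and put $s_0 = 1$ and $s_{n+1} = 0$.
The $i^{th}$ face is then the hyperplane $s_i = s_{i+1}$.
Define
\[
  c : \R^n \longrightarrow \A^n, \qquad c(t_1,\ldots,t_n) = (t_1,\ t_1 t_2,\ \ldots,\ t_1 \cdots t_n).
\]
It sends the hyperplane $t_i = 1$ into face $i-1$ and the hyperplane $t_i = 0$ into face $n$.
So $fc \in \Omega^n X$ for each $f \in Z$.

\begin{prop}\label{pr:fibrant}
For $X$ fibrant, $[f] \mapsto [fc]$ is a natural isomorphism $\pi_n^s(S^D(X),x) \to \pi_n^D(X,x)$.
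\end{prop}

\begin{proof}
Let $h$ be an $(n+1)$-simplex with faces $(x,\ldots,x,g,w,f)$, where $f, g, w \in Z$.
Define $H : \A^2 \to \Omega^{n-1} X$ by
\[
  H(s_1,s_2)(t_1,\ldots,t_{n-1}) = h(t_1,\ t_1 t_2,\ \ldots,\ \tau,\ \tau s_1,\ \tau s_2),
  \qquad \tau = t_1 \cdots t_{n-1},
\]
so that $H = h$ when $n = 1$.
This does land in $\Omega^{n-1} X$:
the argument of $h$ lies in face $i-1 \leq n-2$ when $t_i = 1$, and in both of the last two faces when $t_i = 0$.
The faces of $H$ are its restrictions to the paths $(1,t_n)$, $(t_n,t_n)$ and $(t_n,0)$, which are $gc$, $wc$ and $fc$.
Thus $wc$ and $fc * gc$ are the images under $H$ of two paths in $\A^2$ with the same endpoints,
and the affine homotopy between these paths gives $[wc] = [fc][gc]$.
Taking $g = x$ shows that our map is well-defined, and the general case shows that it is a homomorphism.
It is clearly natural.

Next, $c$ restricts to a diffeomorphism from $(\R \setminus \{0\})^n$ to the open set $V \subset \A^n$ where $s_1,\ldots,s_n$ are non-zero.
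Let $\Phi : \R^n \to \R^n$ apply $\phi$ to each coordinate.
For $\gamma \in \Omega^n X$, define $R\gamma$ to be $\gamma \Phi c^{-1}$ on $V$ and $x$ elsewhere.
It equals $x$ outside the compact set $c([1/3,2/3]^n)$, which lies in $V$ and meets no face.
Hence $R$ is a smooth map $\Omega^n X \to Z$.
We have $(R\gamma)c = \gamma\Phi$, and the affine homotopy from $\Phi$ to the identity joins this to $\gamma$ in $\Omega^n X$.
This proves surjectivity.

Finally, define $\rho : \A^n \to \A^n$ by
\[
  \rho_i(s) = \phi(s_1/s_0)\, \phi(s_2/s_1) \cdots \phi(s_i/s_{i-1})
\]
when $s_1,\ldots,s_i$ are non-zero, and by $\rho_i(s) = 0$ otherwise.
It is smooth, since $\rho_i$ vanishes unless $s_j \geq 3^{-j}$ for all $j \leq i$.
It equals $c \Phi c^{-1}$ on $V$, and $\rho_n = 0$ off $V$, so $R(fc) = f\rho$ for $f \in Z$.
Since $\phi(1) = 1$, the map $\rho$ preserves each face,
and so the affine homotopy from $\rho$ to the identity joins $R(fc)$ to $f$ in $Z$.
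If $[fc] = [f'c]$, then applying $R$ shows that $f$ and $f'$ are joined by a path in $Z$.
By~\eqref{eq:homotopy}, restricted to $\Delta^n \subset S^D(\A^n)$,
they are simplicially homotopic relative to the boundary.
This proves injectivity.
\end{proof}

\end{document}
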